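\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ph}{\varphi}
\newcommand{\bd}{\bar\delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
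\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Sharp transition probabilities in stochastic resonance\\ for SPDEs driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the probability that a slowly forced SDE or SPDE, driven by fractional noise of Hurst index $H$, makes a transition at an avoided bifurcation. For forcing frequency $\eps$ and noise intensity $\sigma$, the governing parameter is $N=\sigma^{2/(1+H)}/\eps$. We find the exact exponential rate of the transition probability for small $N$, and its limit for $N$ of order one. For large $N$, up to a power of $1/\sigma$, minus the logarithm of the probability of making no transition is asymptotic to a constant times
$N^{(2+2H)/(1+5H-2H^2)}$ if $H<\frac12$, times $N$ if $H=\frac12$, and times $N^{2-2H}(\log N)^{(3-H)/(1+H)}$ if $H>\frac12$. We identify the constant in each case. The results hold for all $H\in(0,1)$ in finite dimension, and for $H>\frac14$ in the case of cylindrical noise on the circle. In place of the Markov property, we use a pathwise comparison with a random Schr\"odinger operator.
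\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.\/} 60G22, 60H15, 60F10, 37H20.}

\noindent{\small{\it Keywords and phrases.\/} Stochastic resonance, slow-fast systems, fractional Brownian motion, SPDEs, entropic repulsion, small-ball probabilities.}

\section{Introduction}

Fractional Brownian motion (fBm) is the simplest Gaussian model of noise with memory. Its Hurst index $H\in(0,1)$ determines whether fluctuations tend to persist ($H>\frac12$) or to cancel ($H<\frac12$). A basic question for slowly forced systems is how this memory affects the chance of a jump from one stable state to another.

Away from bifurcations, sample paths of such systems stay close to a stable equilibrium branch. This was shown by Eichinger, Kuehn and Neam\c tu~\cite{EKN} for SDEs with $H>\frac12$, and by Berglund and Blessing~\cite{BB} for scalar SDEs with any $H$ and for SPDEs with $H>\frac14$. The latter work, which is our starting point, names bifurcations as a direction for further study. Results near bifurcations with fractional noise have mostly concerned warning signs~\cite{KLN,BBR} and finite-time Lyapunov exponents~\cite{BlBl}.

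Here we treat the avoided bifurcation behind stochastic resonance, at which a stable and an unstable branch approach each other and separate again. Its normal form is
\begin{equation}\label{eq:nf}
\mathrm{d}x_t=(x_t^2-\delta-\eps^2t^2)\dd t+\sigma\dd B_t\;,
\end{equation}
where $B$ is an fBm and $\eps,\sigma,|\delta|$ are small. Our main example is
\begin{equation}\label{eq:spde}
\mathrm{d}\phi(t,x)=\bigl[\Delta\phi(t,x)+f(\eps t,\phi(t,x))\bigr]\dd t+\sigma\dd W^H(t,x)
\end{equation}
on $\T=\R/\Z$, for instance the periodically forced Allen--Cahn equation. The case $H=\frac12$ was analysed by Berglund and Gentz~\cite{BG} for SDEs and by Berglund and Nader~\cite{BN} for SPDEs. They found the threshold $(\delta\vee\eps)^{3/4}$ for $\sigma$. Below it, transitions are exponentially unlikely. Above it, the probability of making no transition is at most $\exp\{-\kappa\sigma^{4/3}/(\eps|\log\sigma|)\}$, up to further error terms. That estimate is obtained by restarting the process many times, which requires the Markov property.

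Our main result, Theorem~\ref{thm:main}, gives matching upper and lower bounds for every $H$, for a class of evolution equations containing~\eqref{eq:spde}. If $\delta=\cO(\eps)$, the threshold is $\eps^{(1+H)/2}$. We obtain the exact exponential rate below it and the limiting transition probability at it. Above it, with $N=\sigma^{2/(1+H)}/\eps$, we prove that
\begin{equation}\label{eq:speed}
\log\fP\{\text{no transition}\}\sim-c_Hv_N\;,\qquad
v_N=\begin{cases}
N^{(2+2H)/(1+5H-2H^2)}&\text{if }H<\frac12\;,\\
N&\text{if }H=\frac12\;,\\
N^{2-2H}(\log N)^{(3-H)/(1+H)}&\text{if }H>\frac12\;,
\end{cases}
\end{equation}
with the constant $c_H$ given in Theorem~\ref{thm:strong}. For $\delta\gg\eps$ we locate the threshold including its constant.

One can think of $N$ as the number of opportunities for a transition. Only for $H=\frac12$ is the cost of missing all of them proportional to $N$. For $H>\frac12$, the noise can sustain a bias at much lower cost, so that the Markovian estimate is false. For $H<\frac12$, a bias is expensive, and the noise must also stay in a thin tube. For $H=\frac12$, our result removes the factor $|\log\sigma|$ from~\cite{BG,BN} and supplies the lower bound. We are not aware of earlier results of the form~\eqref{eq:speed}.

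Several ideas come from elsewhere. The link between Riccati equations and random Schr\"odinger operators is classical for white noise~\cite{McK,RRV,AD}, and Minami~\cite{Mi} constructed such operators for fBm. Variational constants like our $K_H$ appear in the quenched asymptotics of Chen~\cite{Ch}. The argument for $H>\frac12$ adapts the entropic repulsion method of Bolthausen, Deuschel and Zeitouni~\cite{BDZ}. That the low frequencies govern persistence of Gaussian processes is the theme of~\cite{FFN}.

For nonlinear equations, we prove~\eqref{eq:speed} when $1\ll N\le\sigma^{-H/4}$. For~\eqref{eq:spde}, Theorem~\ref{thm:large} gives the order $v_N$ in a much larger range, which for $H\ge\frac12$ contains all $\sigma\ll|\log\eps|^{-1-1/H}$. We do not treat multiplicative noise or equations requiring renormalisation.

Section~\ref{sec:fbm} gathers the Gaussian tools. Section~\ref{sec:sde} solves the linear problem associated with~\eqref{eq:nf} and compares it with perturbed scalar equations. Section~\ref{sec:spde} carries the results over to SPDEs.

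\section{Fractional Brownian motion}\label{sec:fbm}

We write $c,C$ for positive constants that do not depend on the asymptotic parameters.

\begin{definition}
A two-sided fBm is a continuous centred Gaussian process $(B_t)_{t\in\R}$ with $B_0=0$ and $\E(B_t-B_s)^2=|t-s|^{2H}$. For $f$ absolutely continuous with compact support, we set
\[
\xi(f)=-\int B_tf'(t)\dd t\;,\qquad |f|_H^2=\E\,\xi(f)^2\;.
\]
\end{definition}

Off the diagonal, $\xi$ has covariance kernel $k(t)=H(2H-1)|t|^{2H-2}$. If $H>\frac12$, then $|f|_H^2=\int f\,(k*f)$. A \emph{Cameron--Martin shift} of $\xi$ is a distribution $h(f)=\E[g\,\xi(f)]$, where $g$ belongs to the $L^2$-closure of the variables $\xi(f)$. Its norm is given by $\|h\|^2=\E g^2$. All functions in $\cC^\infty_c$ are such shifts, and self-similarity gives
\begin{equation}\label{eq:selfsim}
|f(\cdot/M)|_H=M^H|f|_H\;,\qquad\|h(\cdot/M)\|=M^{1-H}\|h\|\;.
\end{equation}

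We use the following facts on centred Gaussian measures. Part~(iii) is due to Royen~\cite{Ro}, and the others can be found in~\cite{Bog,LS}.

\begin{theorem}\label{thm:gauss}
\begin{enumerate}
\item[(i)] Let $Y$ be the almost surely finite supremum of a separable centred Gaussian process with maximal variance $\varsigma^2$. Then $\E Y<\infty$ and $\fP\{Y>\E Y+u\}\le\e^{-u^2/2\varsigma^2}$ for $u>0$. Hence $\log\fP\{Y>u\}\sim-u^2/2\varsigma^2$ as $u\to\infty$.
\item[(ii)] If $S$ is closed, convex and symmetric, then $\fP(S+h)\le\fP(S)$ for every $h$ (Anderson's inequality). If $h$ is a Cameron--Martin shift, then $\fP(S+h)\ge\e^{-\|h\|^2/2}\fP(S)$.
\item[(iii)] For closed convex symmetric sets, $\fP(\bigcap_jS_j)\ge\prod_j\fP(S_j)$. The same inequality follows for expectations of nonnegative even quasi-concave functions.
\item[(iv)] Gaussian measures are log-concave. For fixed variances, $\fP\{X_i\le c_i\ \forall i\}$ is nondecreasing in the covariances (Slepian's lemma).
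\end{enumerate}
\end{theorem}

The next result follows from Bronski's eigenvalue asymptotics~\cite{Br}. Here $\|\cdot\|_2$ is the norm of $L^2$ on a unit interval.

\begin{theorem}\label{thm:sb}
Let $p=1/(1+2H)$ and $\kappa=(2\Gamma(2H+1)\sin\pi H)^p/(2\sin\pi p)$. Define $\kappa^*$ by $\kappa^*w^{-1/2H}=\sup_{\lambda\ge0}(\kappa\lambda^p-\lambda w)$ for $w>0$. On $[0,1]$, as $\lambda\to\infty$ and $w\to0$,
\[
\log\E\,\e^{-\lambda\|B\|_2^2}\sim-\kappa\lambda^p\;,\qquad
\log\fP\{\|B\|_2^2\le w\}\sim-\kappa^*w^{-1/2H}\;.
\]
\end{theorem}

Independence will come from splitting off a finite-range part of the noise. For a function $X$ on a unit interval, $X^\circ$ denotes $X$ minus its mean over that interval.

\begin{lemma}\label{lem:dec}
\begin{enumerate}
\item[(a)] If $H>\frac12$, then $\xi$ has the law of an independent sum $\xi^<+\xi^>$. The kernel of $\xi^<$ vanishes for $|t|\ge1$, and that of $\xi^>$ is bounded.
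\item[(b)] If $H<\frac12$ and $\vt>0$, then $B$ has the law of $B^<-B^<_0+B^>$ with $B^<,B^>$ independent. The process $B^<$ is stationary, its covariance vanishes for $|t|\ge\vt$, and
\begin{equation}\label{eq:laplace}
\log\E\,\e^{-\lambda\|(B^<)^\circ\|_2^2}\le-(\kappa-o(1))\lambda^p\qquad\text{as }\lambda\to\infty\;.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels $(r-|t|)_+$ are positive definite. For (a), write $k(t)=c\int_0^\infty(r-|t|)_+r^{2H-4}\dd r$ and split the integral at $r=1$.

For (b), split $|t|^{2H}=c\int_0^\infty(|t|\wedge r)r^{2H-2}\dd r$ at $r=\vt$. The first part is the variogram of a stationary process $B^<$ with covariance $\frac c2\int_0^\vt(r-|t|)_+r^{2H-2}\dd r$. The second part, the variogram of $B^>$, is at most $C|t|$.

Thus on $[0,1]$ we have $B=(B^<)^\circ+X$ with $\E(X_t-X_s)^2\le C|t-s|$. Decompose $X$ into its averages over $n=\lceil\sqrt\lambda\,\rceil$ equal intervals and a remainder, whose mean squared norm is $\cO(1/n)$. By Theorem~\ref{thm:gauss}(iii) and Jensen's inequality,
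\[
\E\,\e^{-\lambda\|X\|_2^2}\ge(1+C\lambda)^{-n/2}\e^{-C\lambda/n}=\e^{-o(\lambda^p)}\;,
\]
because $p>\frac12$. For any $s>0$, the same theorem gives
\[
\E\,\e^{-\lambda\|B\|_2^2}\ge\E\,\e^{-(1+s)\lambda\|(B^<)^\circ\|_2^2}\;\E\,\e^{-(1+1/s)\lambda\|X\|_2^2}\;.
\]
Apply Theorem~\ref{thm:sb} and let $s\to0$.
\end{proof}

\section{The one-dimensional SDE case}\label{sec:sde}

\subsection{Linear case: weak and critical noise}

The substitution $x=-\ph'/\ph$ turns~\eqref{eq:nf} into a linear Schr\"odinger equation, which we handle through its quadratic form. For a closed interval $I$, let $\cT(I)$ be the set of functions in $H^1(\R)$ with compact support in $I$. For continuous $W$, set $Q_W(\ph)=\int(\ph'^2+W\ph^2)$ and
\begin{align*}
\cA_\sigma(W,I)&=\bigl\{\sigma\xi(\ph^2)\le Q_W(\ph)\ \ \forall\ph\in\cT(I)\bigr\}\;,\\
\cS_\sigma(W,I)&=\bigl\{\sigma|\xi(\ph^2)|\le Q_W(\ph)\ \ \forall\ph\in\cT(I)\bigr\}\;.
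\end{align*}
We omit $\sigma$ when it equals $1$, and $I$ when it equals $\R$. Both events are closed and convex, and the second is symmetric. The quantity that will approximate the probability of no transition is
\[
\cP(\eps,\sigma,\delta)=\fP\bigl(\cA_\sigma(V)\bigr)\;,\qquad V(t)=\delta+\eps^2t^2\;.
\]
Rescaling time gives
\begin{equation}\label{eq:scale}
\cP(\eps,\sigma,\delta)=\cP(1,\mu,\delta/\eps)=\cP(1/N,1,\bd)\;,
\end{equation}
where
\[
\mu=\frac{\sigma}{\eps^{(1+H)/2}}\;,\qquad N=\frac{\sigma^{2/(1+H)}}{\eps}\;,\qquad\bd=\frac{\delta}{\sigma^{2/(1+H)}}\;.
\]

We record three elementary facts. First, if $h$ is a continuous Cameron--Martin shift and $\xi+h\in\cS_\sigma(W+\sigma h)$, then $\xi\in\cA_\sigma(W)$. Hence
\begin{equation}\label{eq:shift}
\fP(\cA_\sigma(W))\ge\e^{-\|h\|^2/2}\,\fP(\cS_\sigma(W+\sigma h))\;.
\end{equation}
Second, if $\sum_j\chi_j^2=1$ and $U=\sum_j\chi_j'^2$, the IMS localisation formula reads
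\begin{equation}\label{eq:ims}
Q_W(\ph)=\sum_jQ_{W-U}(\chi_j\ph)\;,\qquad\xi(\ph^2)=\sum_j\xi\bigl((\chi_j\ph)^2\bigr)\;.
\end{equation}
Third, writing $B=b+\int\beta$, where $\int\beta$ is a piecewise linear interpolation of $B$, we have
\begin{equation}\label{eq:interp}
\xi(\ph^2)=\int(\beta\ph^2-2b\ph\ph')\;.
\end{equation}
If we interpolate at the integers, then $|b|,|\beta|\le O$, where $O(t)$ is the oscillation of $B$ on $[\lfloor t\rfloor,\lfloor t\rfloor+1]$. These oscillations have uniformly Gaussian tails, so $O(t)=\cO(\sqrt{\log(2+|t|)})$ almost surely. Moreover,
\begin{equation}\label{eq:form}
\sigma|\xi(\ph^2)|\le Q_{\sigma O+\sigma^2O^2}(\ph)\;,\qquad
|\xi(\ph^2)|\le2\int O\,(\ph'^2+\ph^2)\;.
\end{equation}
The second bound implies $|\ph^2|_H\le CQ_1(\ph)$. Since $Q_{t^2}(\ph)\ge\int\ph^2$, the constants
\[
K_H=\inf_{\ph\ne0}\frac{Q_1(\ph)^2}{2|\ph^2|_H^2}\;,\qquad
I_H(\alpha)=\inf_{\ph\neq0}\frac{Q_{\alpha+t^2}(\ph)^2}{2|\ph^2|_H^2}\quad(\alpha>-1)\;,
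\]
with infima over $\cT(\R)$, are therefore positive.

\begin{lemma}\label{lem:prod}
There are nonincreasing functions $F_1,F_2:\R\to[0,\infty]$ such that
\begin{equation}\label{eq:prod}
-\log\fP(\cS(W,I))\le\sum_{j\in\Z\,:\,[j,j+2]\cap I\neq\emptyset}F_i\Bigl(\min_{[j,j+2]}W\Bigr)\;,\qquad i=1,2\;.
\end{equation}
As $w\to\infty$, $F_1(w)\le\exp\{-(K_H-o(1))w^{1+H}\}$ and $F_2(w)\le C\e^{-cw}$. As $w\downarrow0$, $F_2(w)\le(\kappa^*+o(1))w^{-1/2H}$.
\end{lemma}

\begin{proof}
Use~\eqref{eq:ims} with translates $\chi_j$ of one function, supported in $[j,j+2]$, so that $U\le C_0$. Theorem~\ref{thm:gauss}(iii) gives~\eqref{eq:prod} with $F_1(w)=-\log\fP(\cS(w-C_0,[0,2]))$. By scaling,
\[
1-\fP(\cS(w,[0,2]))=\fP\{Y>w^{(1+H)/2}\}\;,\qquad
Y=\sup_{\ph\in\cT([0,2\sqrt w])}\frac{|\xi(\ph^2)|}{Q_1(\ph)}\;.
\]
The maximal variance is at most $1/(2K_H)$, and $\E Y\le C\sqrt{\log w}$ for large $w$ by~\eqref{eq:form}. The bound on $F_1$ follows from Theorem~\ref{thm:gauss}(i).

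Let $\e^{-F_2(w)}$ be the probability that
\[
\Bigl|\int_0^1(\beta\ph^2-2b\ph\ph')\Bigr|\le\int_0^1(\ph'^2+w\ph^2)\qquad\forall\ph\in H^1(0,1)\;,
\]
where $\beta=B_1$ and $b_t=B_t-tB_1$. Then~\eqref{eq:prod} follows from~\eqref{eq:interp} and Theorem~\ref{thm:gauss}(iii). The event holds if $O+O^2\le w$, which gives the bound for large $w$. If $\|b\|_2<\frac12$, the inequality $\sup|\ph|\le\|\ph\|_2+\|\ph'\|_2$ bounds its left-hand side by
\[
\|\ph'\|_2^2+\Bigl(|B_1|+\frac{\|b\|_2^2}{1-2\|b\|_2}\Bigr)\|\ph\|_2^2\;.
\]
So for fixed $\vt>0$ and small $w$, it holds if $\|B\|_2^2\le(1-\vt)w$ and $|B_1|\le w^2$. Theorems~\ref{thm:gauss}(iii) and~\ref{thm:sb} conclude the proof.
\end{proof}

We will need test functions that nearly attain $K_H$. Given $\vt>0$, choose $\psi\in\cC_c^\infty$ with $\int\psi^2=1$ and $Q_1(\psi)^2\le2(K_H+\vt)|\psi^2|_H^2$. For large $w$, the function $\psi_j(t)=w^{1/4}\psi(\sqrt w(t-2j))$ is supported within distance $\frac12$ of $2j$, and
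\begin{equation}\label{eq:bump}
\int\psi_j^2=1\;,\qquad\varsigma_w^2:=|\psi_j^2|_H^2=w^{1-H}|\psi^2|_H^2\;,\qquad
\frac{Q_w(\psi_j)^2}{2\varsigma_w^2}\le(K_H+\vt)w^{1+H}\;.
\end{equation}

\begin{proposition}[Weak and critical noise for the linear problem]\label{prop:weak}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mu\to0$ and $\delta/\eps\to\alpha>-1$, then $\mu^2\log(1-\cP)\to-I_H(\alpha)$.
\item[(b)] The map $(\mu,\alpha)\mapsto\cP(1,\mu,\alpha)$ is continuous from $(0,\infty)\times\R$ to $(0,1)$.
\item[(c)] Suppose that $\delta/\eps\to\infty$ and $\sigma^2\delta^{-1-H}\log(\delta/\eps)\to\lambda\in(0,\infty)$. Then $\cP\to1$ if $\lambda<K_H$, and $\cP\to0$ if $\lambda>K_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $1-\cP(1,\mu,\alpha)=\fP\{Y>1/\mu\}$ with $Y=\sup_\ph\xi(\ph^2)/Q_{\alpha+t^2}(\ph)$, which is finite by~\eqref{eq:form}. Theorem~\ref{thm:gauss}(i) gives the claim for fixed $\alpha$. Now $\cP$ is monotone in $\alpha$. Also $I_H$ is continuous, since the forms for $\alpha$ and $\alpha'$ differ by a factor within $|\alpha-\alpha'|/(1+\alpha)$ of $1$.

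(b) We have $\cP(1,\mu,\alpha)=\fP\{\Lambda(\mu)\ge-\alpha\}$, where
\[
\Lambda(\mu)=\inf\Bigl\{Q_{t^2}(\ph)-\mu\xi(\ph^2)\colon\int\ph^2=1\Bigr\}\;.
\]
Almost surely, $\Lambda$ is concave and, by~\eqref{eq:form}, finite, hence continuous. A single test function shows that $\cP<1$. By~\eqref{eq:form}, $\cS_\mu(w+t^2/2)$ has positive probability for large $w$. Taking $h\in\cC_c^\infty$ with $\alpha+t^2+\mu h\ge w+t^2/2$ in~\eqref{eq:shift} gives $\cP>0$. Being positive and log-concave in $\alpha$, $\cP$ is continuous in $\alpha$. So $\Lambda(\mu)$ has no atoms, and joint continuity follows.

(c) Here $\bd\to\infty$ and $\log N\sim\lambda\bd^{1+H}$. By~\eqref{eq:prod},
\[
-\log\cP\le CN\exp\{-(K_H-o(1))\bd^{1+H}\}\;,
\]
which tends to $0$ if $\lambda<K_H$. If $\lambda>K_H$, take $w=\bd+5$ and $\vt<\lambda-K_H$. On $\cA(\bd+t^2/N^2)$ we have $\xi(\psi_j^2)\le Q_w(\psi_j)$ for all $|j|\le N$. These variables have bounded mutual covariances, while $\varsigma_w\to\infty$. By Slepian's lemma, their maximum exceeds $(1-o(1))\varsigma_w\sqrt{2\log N}$ with probability tending to $1$. By~\eqref{eq:bump}, this level is larger than $Q_w(\psi_j)$.
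\end{proof}

\subsection{Linear case: strong noise}

We now define the constant in~\eqref{eq:speed}. For $H>\frac12$, set
\begin{equation}\label{eq:cplus}
c_H=C_H\Bigl(\frac{2H-1}{K_H}\Bigr)^{\frac{3-H}{1+H}}\;,\qquad
C_H=\frac{\sqrt\pi\,(2-2H)^{1-H}}{2H\,\Gamma(4-H)\,\Gamma(H+\frac12)}\;.
\end{equation}
For $H=\frac12$, set
\begin{equation}\label{eq:chalf}
c_{1/2}=\int_\R\gamma(z^2)\dd z\;,\qquad\gamma(w)=-\lim_{n\to\infty}\frac1n\log\fP(\cA(w,[0,n]))\;.
\end{equation}
For $H<\frac12$, let $\cD$ be the cone of nonnegative functions in $\cC_c^\infty(\R)$, and set
\begin{equation}\label{eq:cminus}
c_H=\sup_{f\in\cD}\Bigl\{\cG(f)-\frac12|f|_H^2\Bigr\}\;,\qquad\cG(f)=\int\bigl(\kappa f(z)^p-z^2f(z)\bigr)\dd z\;.
\end{equation}
Finally, let $r_N=1$ for $H\ge\frac12$ and $r_N=N^{-H(1-2H)/(1+5H-2H^2)}$ for $H<\frac12$. In all cases $r_N^2\ge N^{-1/4}$, and $v_N\le N^2$ for large $N$.

\begin{theorem}[Strong noise for the linear problem]\label{thm:strong}
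For every $H\in(0,1)$, the constant $c_H$ is positive and finite. If $N\to\infty$ and $\bd=o(r_N^2)$, then
\[
\log\cP(1/N,1,\bd)\sim-c_Hv_N\;.
\]
The upper bound also holds for $\fP(\cA(\bd+t^2/N^2,[-A_N,A_N]))$, whenever $A_N\gg N(\log N)^{1/(2+2H)}$.
\end{theorem}

In the proofs, $W(t)=\bd+t^2/N^2$. The last assertion holds because each upper bound uses only test functions supported in $[-A_N,A_N]$.

\begin{proof}[Proof for $H>\frac12$]
Set
\[
a=\Bigl(\frac{(2H-1)\log N}{K_H}\Bigr)^{1/(1+H)}\;,\qquad M=N\sqrt a\;,
\]
so that $c_Hv_N=C_Ha^2M^{2-2H}$.

\emph{Step 1: the optimal shift.} For $|x|<1$, consider
\[
y\mapsto(y-1)^{3/2-H}(y+1)^{3/2-H}(y-x)^{2H-2}\;.
\]
This function is holomorphic off $[-1,1]$. On the upper side of the cut, its imaginary part is $|\cos\pi H|(1-y^2)^{3/2-H}|x-y|^{2H-2}$. The coefficient of $1/y$ in its expansion at infinity is $-(\frac32-H)(1-(2-2H)x^2)$. Integrating around the cut gives the classical identity (compare~\cite{Dy})
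\[
\int_{-1}^1k(x-y)(1-y^2)^{3/2-H}\dd y=c_0\bigl(1-(2-2H)x^2\bigr)\;,\qquad c_0=2H\,\Gamma(\tfrac52-H)\Gamma(\tfrac12+H)\;.
\]
Let $z_0=\sqrt{2-2H}$, $f(z)=(1-z^2/z_0^2)_+^{3/2-H}$ and $h=k*f/(c_0z_0^{2H-1})$. Then $h$ is positive and bounded, and $h(z)=1-z^2$ for $|z|\le z_0$. By H\"older's inequality $k*f'$ is continuous, so $h$ is of class $\cC^1$. Since $h$ is convex on $(z_0,\infty)$ and even, $h(z)\ge1-z^2$ on all of $\R$. A Beta integral gives
\begin{equation}\label{eq:cap}
\frac12\|h\|^2=\frac{\bigl(\int(1-z^2)f\bigr)^2}{2|f|_H^2}=\frac{\int(1-z^2)f}{2c_0z_0^{2H-1}}=C_H\;.
\end{equation}

\emph{Step 2: lower bound.} Let $w=(1+\vt)a$ and $h_N(t)=w\,h(t/(N\sqrt w))$. Then
\[
\tfrac12\|h_N\|^2=(1+\vt)^{3-H}c_Hv_N\;,\qquad W+h_N\ge\bd+\max(w,t^2/N^2)\;.
\]
By Lemma~\ref{lem:prod} with $i=1$,
\[
-\log\fP(\cS(W+h_N))\le N^{1+o(1)}\e^{-K_Hw^{1+H}}=N^{1-(2H-1)(1+\vt)^{1+H}+o(1)}=o(v_N)\;.
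\]
Apply~\eqref{eq:shift} and let $\vt\to0$.

\emph{Step 3: upper bound.} Fix a small $s>0$, put $w=(1-s)a$, and take $\vt$ in~\eqref{eq:bump} such that $(K_H+\vt)(1-s)^{1+H}<K_H$. By Lemma~\ref{lem:dec}(a), we may write $\xi(\psi_j^2)=X_j+Y_j$. The variables $X_j=\xi^<(\psi_j^2)$ are i.i.d.\ with variance $\varsigma^2=\varsigma_w^2-\cO(1)$, and independent of the $Y_j=\xi^>(\psi_j^2)$. On $\cA(W)$,
\[
X_j+Y_j\le q+W_j\;,\qquad\text{where }q=\int\psi_j'^2\;,\quad W_j=\int W\psi_j^2\;.
\]
Introduce the weights $f_j=f(2j/M)\in[0,1]$, with sum $n\sim\frac M2\int f$, and denote weighted averages by a bar. The standard normal distribution function $\Phi$ is log-concave. Conditioning on the $Y_j$ therefore gives
\begin{align*}
\cP&\le\E\prod_j\Phi\Bigl(\frac{q+W_j-Y_j}{\varsigma}\Bigr)^{f_j}
\le\E\,\Phi\Bigl(\frac{q+\overline W-\overline Y}{\varsigma}\Bigr)^n\\
&\le\Phi\Bigl(\frac{q+w}\varsigma\Bigr)^n+\fP\{-\overline Y>w-\overline W\}\;.
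\end{align*}
By~\eqref{eq:bump}, $1-\Phi((q+w)/\varsigma)\ge N^{1-2H+c}$ for some $c>0$. The first term is thus at most $\exp\{-N^{2-2H+c}\}$, which is negligible. For the second term, Riemann sums give
\[
w-\overline W\sim a\,\frac{\int(1-s-z^2)f}{\int f}\;,\qquad
\E\,\overline Y^2\sim M^{2H-2}\frac{|f|_H^2}{(\int f)^2}\;.
\]
Here we used that the kernel of $\xi^>$ is bounded and equals $k$ for $|t|\ge1$, and that $2H-2>-1$. The Gaussian tail bound and~\eqref{eq:cap} give the result as $s\to0$.
\end{proof}

\begin{proof}[Proof for $H=\frac12$]
By independence of increments, $G_n(w)=-\log\fP(\cA(w,[0,n]))$ is superadditive in $n$. Hence $\gamma(w)=\sup_nG_n(w)/n$ exists and is positive. Shifting by a constant $h$ on $[0,n]$ and using~\eqref{eq:prod} gives $\gamma(w)\le h^2/2+F_1(w+h)$. So $\gamma$ is finite and decays rapidly at $+\infty$, and $c_{1/2}\in(0,\infty)$. By log-concavity, $G_n$ and $\gamma$ are convex, hence continuous.

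Cutting $[-AN,AN]$ into intervals of length $n$ and using independence yields
\[
\liminf_{N\to\infty}\frac{-\log\cP}N\ge\int_{-A}^A\frac{G_n(z^2)}n\dd z\;.
\]
Let $n$ and then $A$ tend to infinity, using Fatou's lemma.

Conversely, apply~\eqref{eq:ims} with $\chi_j$ supported in $I_j=[jn^2,(j+1)n^2+n]$ and $U\le C/n^2$. The variables $\xi(\ph^2)$ are nonnegatively correlated, so Slepian's lemma gives $\cP\ge\prod_j\fP(\cA(W-C/n^2,I_j))$. Therefore
\[
\limsup_{N\to\infty}\frac{-\log\cP}N\le\Bigl(1+\frac1n\Bigr)\int_\R\gamma\Bigl(z^2-\frac C{n^2}\Bigr)\dd z\;.
\]
The right-hand side tends to $c_{1/2}$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof for $H<\frac12$]
Write $r=r_N$ and $M=rN$. The exponents are chosen so that
\begin{equation}\label{eq:balance}
v_N=Mr^{-1/H}=r^4M^{2-2H}\;,\qquad r\to0\;,\qquad Mr\to\infty\;,\qquad N=o(v_N)\;.
\end{equation}

\emph{Step 1: duality.} Since $p<1$, small multiples of any nonzero $f\in\cD$ show that $c_H>0$. Let $h$ be a bounded continuous Cameron--Martin shift with $z^2+h>0$. The definition of $\kappa^*$ and the bound $\int hf\le\frac12\|h\|^2+\frac12|f|_H^2$ give
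\[
c_H\le J(h):=\frac12\|h\|^2+\kappa^*\int(z^2+h(z))^{-1/2H}\dd z<\infty\;.
\]
We claim that the infimum of $J$ over such $h$ equals $c_H$.

Let $(f_n)$ be a maximising sequence in~\eqref{eq:cminus}. Since $\cG$ is concave, testing with $\frac12(f_n+f_l)$ shows that $|f_n-f_l|_H\to0$. Thus $\xi(f_n)$ converges in $L^2$ to some $g$, which defines a shift $h_*$. Test with $(1-s)f_n+sf$ and let $n\to\infty$ to obtain
\[
c_H\ge(1-s)\bigl(c_H+\tfrac12\E g^2\bigr)+s\,\cG(f)-\tfrac12\E\bigl((1-s)g+s\xi(f)\bigr)^2\;.
\]
Letting $s\downarrow0$ yields
\begin{equation}\label{eq:dual}
\cG(f)-h_*(f)\le c_H-\tfrac12\|h_*\|^2\qquad\forall f\in\cD\;.
\end{equation}
Let $\zeta\in\cD$ be an even probability density with second moment $\vt$. By stationarity, $h_1=h_**\zeta$ is bounded and continuous, and $\|h_1\|\le\|h_*\|$. Apply~\eqref{eq:dual} to $f*\zeta$, and note that $\int(f*\zeta)^p\ge\int f^p$ by Jensen's inequality. With $W_1=z^2+\vt+h_1$, we get
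\[
\int(\kappa f^p-W_1f)\le c_H-\tfrac12\|h_*\|^2\qquad\forall f\in\cD\;.
\]
Optimising over $f$ shows that $W_1\ge0$ and $\kappa^*\int W_1^{-1/2H}\le c_H-\frac12\|h_*\|^2$. Finally, fix $\chi\in\cD$ equal to $1$ on $[-1,1]$, and set $h=(h_1+2\vt\chi)/(1+\vt)$. Then $(1+\vt)(z^2+h)>W_1$, so $J(h)\le c_H+\cO(\vt)$. This proves the claim.

\emph{Step 2: lower bound.} For $h$ as above, let $h_N(t)=r^2h(t/M)$. By~\eqref{eq:selfsim} and~\eqref{eq:balance}, $\|h_N\|^2=v_N\|h\|^2$. With $z=t/M$ we have $W+h_N=r^2(z^2+h(z)+o(1))$, and $z^2+h(z)\ge c(1+z^2)$.

Apply~\eqref{eq:prod} with $i=2$. Given $\vt>0$, choose $w_0$ such that $F_2(w)\le(\kappa^*+\vt)w^{-1/2H}$ for $0<w\le w_0$. By dominated convergence, the terms with argument at most $w_0$ contribute at most
\[
(\kappa^*+\vt)\,v_N\Bigl(\int(z^2+h)^{-1/2H}\dd z+o(1)\Bigr)\;.
\]
The other terms are bounded by $C\e^{-cj^2/N^2}$ and contribute $\cO(N)=o(v_N)$. By~\eqref{eq:shift}, $\liminf v_N^{-1}\log\cP\ge-J(h)$, and Step~1 gives the lower bound.

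\emph{Step 3: upper bound.} We use a slowly varying test function with a small correction that depends on the noise. Fix $f\in\cD$ and a small $\vt>0$, and set $f_N(t)=r^{-2-1/H}f(t/M)$. Since $f'^2\le Cf$, \eqref{eq:balance} gives
\begin{equation}\label{eq:fN}
|f_N|_H^2=v_N|f|_H^2\;,\qquad\int Wf_N=v_N\int z^2f+o(v_N)\;,\qquad\int\frac{f_N'^2}{f_N}=o(v_N)\;.
\end{equation}
Consider those unit intervals $I_j=j(1+\vt)+[0,1]$ on which $f(\cdot/M)\ge\vt$. Put $\lambda_j=\min_{I_j}f_N$, and let $B_j^\circ$ be $B$ minus its mean on $I_j$. Let $u_j$ vanish outside $I_j$ and satisfy
\[
u_j'=-2B_j^\circ\min\Bigl(1,\frac{\vt}{2\|B_j^\circ\|_2}\Bigr)\qquad\text{on }I_j\;.
\]
Such a continuous function exists because $B_j^\circ$ has mean zero. Setting $q(x)=\min(x^2,\vt x/2)$ and $q_j=q(\|B_j^\circ\|_2)$, we have
\[
|u_j|\le\vt\;,\qquad\xi(u_j)=2q_j\;,\qquad\int u_j'^2\le4q_j\;.
\]
Define $\ph\in\cT(\R)$ by $\ph^2=f_N+\sum_j\lambda_ju_j$. Then $(1-\vt)f_N\le\ph^2\le(1+\vt)f_N$. Since $\ph'^2=((\ph^2)')^2/(4\ph^2)$, Young's inequality and~\eqref{eq:fN} give
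\[
\int\ph'^2\le\frac{1+\vt}{1-\vt}\sum_j\lambda_jq_j+o(v_N)\;.
\]
On $\cA(W)$ we have $\xi(\ph^2)\le Q_W(\ph)$, and therefore
\[
\xi(f_N)+(1-3\vt)\sum_j\lambda_jq_j\le A:=(1+\vt)v_N\int z^2f+o(v_N)\;,
\]
where the error term is deterministic. Markov's inequality gives
\[
\cP\le\e^A\,\E\exp\Bigl\{-\xi(f_N)-(1-3\vt)\sum_j\lambda_jq_j\Bigr\}\;.
\]

By the Cameron--Martin formula, we may replace the factor $\e^{-\xi(f_N)}$ by $\e^{|f_N|_H^2/2}$, provided we add a deterministic function to $B$. Decompose $B$ as in Lemma~\ref{lem:dec}(b) and condition on $B^>$. The $q_j$ become independent, because the $I_j$ are at distance at least $\vt$ from each other. By Anderson's inequality, removing both $B^>$ and the deterministic function increases each factor. By~\eqref{eq:laplace},
\[
\E\,\e^{-\lambda q(\|(B^<)^\circ\|_2)}\le\E\,\e^{-\lambda\|(B^<)^\circ\|_2^2}+\e^{-\lambda\vt^2/4}\le\e^{-(\kappa-o(1))\lambda^p}\qquad\text{as }\lambda\to\infty\;.
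\]
The $\lambda_j$ tend to infinity uniformly, and $r^{-(2+1/H)p}=r^{-1/H}$. Hence
\[
\limsup_{N\to\infty}\frac{\log\cP}{v_N}\le(1+\vt)\int z^2f+\frac12|f|_H^2-\kappa\frac{(1-3\vt)^p}{1+\vt}\int_{\{f>\vt\}}f^p\;.
\]
Let $\vt\to0$ and optimise over $f$.
\end{proof}

\subsection{Nonlinear case}

We next compare the events $\cA_\sigma$ with solutions of
\begin{equation}\label{eq:pert}
\mathrm{d}x_t=\bigl(x_t^2-V(t)+R_t\bigr)\dd t+\sigma\dd B_t\;,
\end{equation}
where $R$ is a bounded remainder that may depend on the noise in any way. If~\eqref{eq:pert} holds on $I$, integration by parts gives
\begin{equation}\label{eq:ground}
Q_V(\ph)-\sigma\xi(\ph^2)=\int\bigl[(\ph'+x\ph)^2+R\ph^2\bigr]\qquad\forall\ph\in\cT(I)\;.
\end{equation}

Fix $\theta=\frac1{100}$ and a scale $\rho\le1$ with $\eps+|\delta|\le\theta\rho^2$. Set
\[
\omega(t)=\max(\rho,\eps|t|)\;,\qquad T=\rho/\eps\;,
\]
so that $|\omega'|\le\theta\omega^2$ and $T\ge100/\rho$. Divide $\R$ into intervals $J$ with $\int_J\omega=1$. On each of them, $\omega$ varies by a factor of at most $2$. Let $\Omega_\rho$ be the event that the oscillation of $\sigma B$ on every $J$ is at most $\frac\theta2\min_J\omega$. By self-similarity and Theorem~\ref{thm:gauss}(i), if $\sigma\le\rho^{1+H}$ then
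\begin{equation}\label{eq:good}
\fP(\Omega_\rho^c)\le C\int_\R\omega\,\e^{-c\omega^{2+2H}/\sigma^2}\dd t\le\frac C\eps\e^{-c\rho^{2+2H}/\sigma^2}\;.
\end{equation}
For larger $\sigma$ the final bound is trivial. On $\Omega_\rho$, linear interpolation at the endpoints of the intervals $J$ gives
\begin{equation}\label{eq:bbeta}
\sigma B=b+\int\beta\;,\qquad|b|\le\theta\omega\;,\qquad|\beta|\le\theta\omega^2\;.
\end{equation}
We write $y=x-b$, which is locally Lipschitz, and $m=\max(\omega,|y|)$.

\begin{lemma}[Pathwise comparison]\label{lem:comp}
Suppose that $\Omega_\rho$ occurs. Let $x$ be a continuous solution of~\eqref{eq:pert} on $[t_0,t_1]$, where $t_0\le-3T$, with $-2\omega<y<-\omega/2$ at time $t_0$. Let $\eta\ge9/T^2$. Assume that $|R|\le\theta m^2$, and that $|R|\le\eta/2$ whenever $m\le6\rho$. Then $y>-2\omega$ on $[t_0,t_1]$, and:
\begin{enumerate}
\item[(a)] if $t_1\ge3T$, then $\cA_\sigma(V+\eta)$ occurs;
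\item[(b)] if $\cA_\sigma(V-\eta)$ occurs, then $y\le6\omega$ on $[t_0,t_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:bbeta}, $|y'-y^2+\eps^2t^2|\le6\theta m^2$ almost everywhere. Together with $|\omega'|\le\theta\omega^2$, this has three consequences.
\begin{itemize}
\item The path $y$ cannot reach $-2\omega$ from above.
\item For $|t|\ge T$, it cannot cross $\pm\omega/2$ upwards. In particular, $x<0$ up to time $-T$.
\item If $|t|\le3T$ and $y\ge6\rho$, then $y'\ge y^2/2$.
\end{itemize}
Let $t_*>-T$ be the first time at which $y=6\rho$, with $t_*=\infty$ if there is none. On $[-2T,2T\wedge t_*\wedge t_1]$ we have $m\le6\rho$, so $|R|\le\eta/2$ there.

(a) If $t_*\le2T$, then $y$ would blow up before $t_*+1/\rho<3T$. Hence $t_*>2T$, and~\eqref{eq:ground} shows that $\cA_\sigma(V+\eta/2,[-2T,2T])$ occurs. If $\ph$ is supported in $\{|t|\ge T\}$, then~\eqref{eq:interp} and~\eqref{eq:bbeta} give
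\[
\sigma|\xi(\ph^2)|\le\theta\int(\ph'^2+2\omega^2\ph^2)\le Q_V(\ph)\;.
\]
Glue the two regions by~\eqref{eq:ims}, with $U\le(\pi/2T)^2\le\eta/2$.

(b) Suppose that $y>6\omega$ at some time. Then either $t_*\le2T$, or $t_1>2T$ and $y>\omega/2$ throughout $[T,2T]$. Indeed, if $t_*>2T$ and $y\le\omega/2$ at some time in $[T,2T]$, then $y\le\omega/2$ from then on. In both cases we construct a test function that violates $\cA_\sigma(V-\eta)$.

Let $\psi=\exp(-\int x)$. Where $\ph=\chi\psi$, the integrand in~\eqref{eq:ground} for the potential $V-\eta$ is at most
\[
\bigl(\chi'^2-\tfrac12\eta\chi^2\bigr)\psi^2\;.
\]
Let $\chi$ increase linearly from $0$ to $1$ on $[-2T,-\frac32T]$ and then stay equal to $1$. Since $\psi$ increases on $[-2T,-T]$, this interval contributes at most $\psi(-\frac32T)^2(2/T-\eta T/4)<0$. The part where $\chi=1$ has a nonpositive integrand.

If $t_*>2T$, then $x>0$ on $[T,2T]$. We let $\chi$ decrease linearly to $0$ on $[\frac32T,2T]$, and $[T,2T]$ contributes a negative amount for the same reason.

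If $t_*\le2T$, we instead set $\ph(t)=\psi(t_*)(1-\rho(t-t_*))$ on $[t_*,t_*+1/\rho]$. On that interval, replace $x_t$ by $\hat x_t=x_{t_*}+\sigma(B_t-B_{t_*})$. This solves~\eqref{eq:pert} with $R=V-\hat x^2$, and $\hat x\ge5\rho$ by~\eqref{eq:bbeta}. Since $V\le10\rho^2$ there, the interval contributes at most
\[
\int\bigl(\ph'^2+\hat x(\ph^2)'+V\ph^2\bigr)\le\psi(t_*)^2\bigl(\rho-5\rho+\tfrac{10}3\rho\bigr)<0\;.
\]
In both cases, $Q_{V-\eta}(\ph)<\sigma\xi(\ph^2)$.
\end{proof}

\section{The SPDE case}\label{sec:spde}

\subsection{Linear case}

Let $L$ generate a strongly continuous semigroup on a separable Banach space $E$. We assume that it has one neutral direction and is otherwise stable. That is, there are $e\in E$, $\ell\in E^*$ and $\nu>0$ such that $\ell(e)=1$ and
\begin{equation}\label{eq:gap}
\e^{tL}e=e\;,\qquad\ell\circ\e^{tL}=\ell\;,\qquad\|\e^{tL}\Pi\|\le C\e^{-\nu t}\;,\qquad\text{where }\Pi u=u-\ell(u)e\;.
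\end{equation}
The initial time is $-T_0$, where $T_0=s_0/\eps$ for a constant $s_0>0$. We assume that the stochastic convolution of the noise $W^H$ has the form
\begin{equation}\label{eq:conv}
\int_{-T_0}^t\e^{(t-s)L}\dd W^H_s=(B_t-B_{-T_0})e+Z_t\;,\qquad
\sup_{t\ge-T_0}\E\sup_{s\in[t,t+1]}\|Z_s\|\le C\;.
\end{equation}
Here $B$ is an fBm, $Z$ is a continuous centred Gaussian process in $\ker\ell$, and $C$ does not depend on $\eps$. The two processes need not be independent.

\begin{lemma}\label{lem:examples}
Condition~\eqref{eq:conv} holds in the following cases.
\begin{enumerate}
\item[(a)] $E=\R^n$, $L$ satisfies~\eqref{eq:gap}, and $W^H$ is a linear image of a vector of independent fBms, normalised so that $\ell(W^H_1)$ has variance $1$. Here $H\in(0,1)$.
\item[(b)] $E=\cC(\T)$, $L=\Delta$, $e=1$, $\ell$ is the spatial mean, and $W^H=\sum_kq_kB^ke_k$. Here $(e_k)$ is the real Fourier basis, the $B^k$ are independent fBms, $q_0=1$, and $\sum_{k\neq0}q_k^2|k|^{2\alpha-4H}<\infty$ for some $\alpha>0$. In this case $Z$ is independent of $B=B^0$.
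\end{enumerate}
In particular, (b) covers cylindrical fBm ($q_k=1$) for all $H>\frac14$.
\end{lemma}

\begin{proof}
For (a), integration by parts gives
\[
Z_t=\e^{(t+T_0)L}\Pi(W^H_t-W^H_{-T_0})-\int_{-T_0}^tL\e^{(t-s)L}\Pi(W^H_t-W^H_s)\dd s\;,
\]
and the bound follows from~\eqref{eq:gap}.

For (b), we may assume $\alpha\le H\wedge\frac12$. The $k$th mode $Z^k$ is $q_k$ times a fractional Ornstein--Uhlenbeck process with rate of order $k^2$. The same formula and self-similarity give
\[
\E(Z^k_t)^2\le Cq_k^2|k|^{-4H}\;,\qquad\E(Z^k_t-Z^k_s)^2\le Cq_k^2|k|^{-4H}(k^2|t-s|)^\alpha\;.
\]
Summing over $k\ne0$ yields $\E(Z_t(x)-Z_s(x'))^2\le C(|t-s|^\alpha+|x-x'|^{2\alpha})$. Kolmogorov's criterion applies uniformly on unit time intervals.
\end{proof}

\subsection{Nonlinear case}

Assuming~\eqref{eq:gap} and~\eqref{eq:conv}, we consider the mild solution of
\begin{equation}\label{eq:abstract}
\mathrm{d}u_t=\bigl[Lu_t+G(\eps t,u_t)\bigr]\dd t+\sigma\dd W^H_t\;.
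\end{equation}
The map $G$, which may depend on $\delta$, is continuous and Lipschitz in $u$ near the origin. With $n^2=|\delta|+s^2+\|u\|^2$, we assume that for small $n$,
\begin{equation}\label{eq:G}
\|G(s,u)\|\le Cn^2\;,\qquad
\bigl|\ell(G(s,u))-\ell(u)^2+s^2+\delta\bigr|\le C\bigl(n^3+\|u\|\,\|\Pi u\|\bigr)\;.
\end{equation}
This is the Taylor expansion at a nondegenerate fold when the parameter makes a quadratic turn near its critical value, after rescaling $u,\eps,\delta,\sigma$ by constants. Negative $\delta$ corresponds to a temporary overshoot.

For~\eqref{eq:spde}, condition~\eqref{eq:G} holds if $f$ is locally Lipschitz and
\begin{equation}\label{eq:f}
f(s,\phi)=\phi^2-s^2-\delta+\cO\bigl((|\delta|+s^2+\phi^2)^{3/2}\bigr)\;.
\end{equation}
Up to normalisation, this contains the setting of~\cite{BN}. An example is $\phi-\phi^3+A\cos s$ near $\phi=-1/\sqrt3$, with $A$ close to $A_c=2/(3\sqrt3)$. One then replaces $(\eps,\delta,\sigma)$ by $(\eps/\sqrt3,\sqrt3(A_c-A),\sqrt3\sigma)$.

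We fix a sufficiently small radius $d_0$, and then a sufficiently small $s_0<d_0$. The initial condition may be any random variable satisfying
\[
\|u_{-T_0}+s_0e\|\le s_0^{1+H}\;.
\]
This describes a fixed neighbourhood of the stable branch, which is close to $-|s|e$. Let $\tau$ be the first time at which $\|u_t\|=d_0$. We say that a \emph{transition} occurs if $\tau\le T_0$.

\begin{proposition}[Reduction to the linear problem]\label{prop:red}
Let $\eps+|\delta|\le\theta\rho^2$ and $\rho\le s_0/3$, and set $\eta=C(\rho^{2+H}+\eps^2/\rho^2)$ with a sufficiently large $C$. Let $\Omega'_\rho$ be the event that $\sigma\|Z\|\le\rho^{1+H}$ on $[-T_0,T_0]$. On $\Omega_\rho\cap\Omega'_\rho$,
\begin{equation}\label{eq:sandwich}
\cA_\sigma(V-\eta)\subset\{\tau>T_0\}\subset\cA_\sigma(V+\eta)\;.
\end{equation}
Consequently, with $\epsilon_\rho=C\eps^{-1}\exp\{-c\rho^{2+2H}/\sigma^2\}$,
\begin{equation}\label{eq:prob}
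\cP(\eps,\sigma,\delta-\eta)-\epsilon_\rho\le\fP\{\tau>T_0\}\le\cP(\eps,\sigma,\delta+\eta)+\epsilon_\rho\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $x=\ell(u)$. It solves~\eqref{eq:pert} with $R=\ell(G)-x^2+V$. Define $y$ and $m$ as before. Up to time $t_1=\tau\wedge T_0$ we have $m\le Cd_0$. In this proof, constants do not depend on $d_0$ or $s_0$.

Initially $\|\Pi u\|<m$. As long as $\|\Pi u\|\le m$, we have $\|u\|\le Cm$, and~\eqref{eq:G} gives $\|G\|\le Cm^2$. Since $y'=\ell(G)+\beta$, it follows that $|m'|\le Cm^2\le\nu m/4$ for small $d_0$. Thus $m(s)\le\e^{\nu(t-s)/4}m(t)$ for $s\le t$. The mild formulation now gives
\[
\|\Pi u_t\|\le C\e^{-\nu(t+T_0)}s_0^{1+H}+C\int_{-T_0}^t\e^{-\nu(t-s)}m(s)^2\dd s+\rho^{1+H}\le Cm(t)^{1+H}\;.
\]
For small $d_0$ this is at most $m(t)/2$, so by continuity the bound holds on all of $[-T_0,t_1]$. By~\eqref{eq:G}, $|R|\le Cm^{2+H}\le\theta m^2$ there. Hence Lemma~\ref{lem:comp} applies, with the stated $\eta$.

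If $\tau>T_0$, then $t_1=T_0\ge3T$, and part (a) of the lemma gives the second inclusion. If $\cA_\sigma(V-\eta)$ occurs, part (b) gives $\|u\|\le Cm\le6Cs_0<d_0$ on $[-T_0,t_1]$, so $\tau>T_0$. Finally, $\fP((\Omega_\rho\cap\Omega_\rho')^c)\le\epsilon_\rho$ by~\eqref{eq:good}, \eqref{eq:conv}, Theorem~\ref{thm:gauss}(i) and a union bound over unit intervals.
\end{proof}

\begin{remark}
On $\Omega_\rho\cap\Omega_\rho'$, the bounds $y>-2\omega$ and $\|\Pi u\|\le Cm^{1+H}$ show that the solution can leave the ball only near the direction $+e$. This is the far side of the unstable branch, which justifies the word transition.
\end{remark}

We can now prove the main result.

\begin{theorem}[Transition probabilities for the nonlinear SPDE]\label{thm:main}
Assume~\eqref{eq:gap}, \eqref{eq:conv} and~\eqref{eq:G}, and let $\eps,\sigma,\delta\to0$. Recall that $\mu=\sigma/\eps^{(1+H)/2}$ and $N=\sigma^{2/(1+H)}/\eps$.
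\begin{enumerate}
\item[(a)] \emph{Weak noise.} If $\mu\to0$ and $\delta/\eps\to\alpha>-1$, then
\[
\log\fP\{\tau\le T_0\}\sim-I_H(\alpha)\frac{\eps^{1+H}}{\sigma^2}\;.
\]
\item[(b)] \emph{Critical noise.} If $\mu\to\mu_0\in(0,\infty)$ and $\delta/\eps\to\alpha\in\R$, then
\[
\fP\{\tau>T_0\}\to\cP(1,\mu_0,\alpha)\in(0,1)\;.
\]
\item[(c)] \emph{Strong noise.} If $\delta=\cO(\eps)$, $N\to\infty$ and $N\le\sigma^{-H/4}$, then
\[
\log\fP\{\tau>T_0\}\sim-c_Hv_N\;,
\]
with $v_N$ as in~\eqref{eq:speed} and $c_H$ as in~\eqref{eq:cplus}--\eqref{eq:cminus}.
\item[(d)] \emph{Wide gap.} If $\delta/\eps\to\infty$ and $\sigma^2\delta^{-1-H}\log(\delta/\eps)\to\lambda\in(0,\infty)$, then $\fP\{\tau\le T_0\}$ tends to $0$ if $\lambda<K_H$ and to $1$ if $\lambda>K_H$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we choose $\rho$ in~\eqref{eq:prob}.

For (a) and (b), take $\rho^2=\eps|\log\eps|$. Then $\eta=o(\eps)$ and $\mu^2\log\epsilon_\rho\to-\infty$. Apply Proposition~\ref{prop:weak}(a) and~(b).

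For (c), take $\rho^{2+2H}=\sigma^{2-2H/3}$. Since $1/\eps$ is at most a power of $1/\sigma$, we have $-\log\epsilon_\rho\ge c\sigma^{-2H/3}$. This is much larger than $v_N\le N^2\le\sigma^{-H/2}$. Moreover,
\[
\frac{|\delta|+\eta}{\sigma^{2/(1+H)}}\le\frac CN+C\sigma^{H(1-H)/(3+3H)}=o(r_N^2)\;.
\]
For $H\geq\frac12$ the last step is clear. For $H<\frac12$, the exponent of $\sigma$ is at least $H/9$, whereas $r_N^2\ge N^{-1/4}\ge\sigma^{H/16}$. Apply Theorem~\ref{thm:strong}.

For (d), take $\rho^{2+2H}=A\sigma^2|\log\eps|$ with a large constant $A$. Then $\epsilon_\rho\to0$ and $\eps+\delta\le\theta\rho^2$. The ratio $(\rho^2/\delta)^{1+H}$ has order $|\log\eps|/\log(\delta/\eps)$. It is bounded if $\delta\ge\sqrt\eps$, and is $\cO(|\log\eps|)$ otherwise. In both cases $\rho\to0$ and $\eta=o(\delta)$. Apply Proposition~\ref{prop:weak}(c).
\end{proof}

The restriction $N\le\sigma^{-H/4}$ comes from the additive error $\epsilon_\rho$. For reaction--diffusion equations, convexity allows us to avoid that error.

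\begin{theorem}[Larger noise intensities]\label{thm:large}
Consider~\eqref{eq:spde} with $f$ as in~\eqref{eq:f} and noise as in Lemma~\ref{lem:examples}(b). Let $\eps,\sigma\to0$ with $\delta=\cO(\eps)$ and $N\to\infty$.
\begin{enumerate}
\item[(a)] If $\sigma^2\log N\to0$, then $\limsup v_N^{-1}\log\fP\{\tau>T_0\}\le-(1-Cd_0)c_H$, with $C$ independent of $d_0$.
\item[(b)] If $\sigma^{H/(1+H)}|\log\eps|=o(r_N^2)$, then $\liminf v_N^{-1}\log\fP\{\tau>T_0\}$ is at least $-c_H$ for $H\ne\frac12$, and is finite for $H=\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By~\eqref{eq:f}, for $|\phi|,|s|\le d_0$ and $\vt=Cd_0$ we have
\[
f(s,\phi)\ge(1-\vt)\phi^2-(1+\vt)s^2-2|\delta|\;.
\]
On $\{\tau>T_0\}$, Jensen's inequality in space shows that $x=(1-\vt)\ell(\phi)$ solves~\eqref{eq:pert} on $[-T_0,T_0]$ with $R\ge0$, after replacing $(\sigma,\delta)$ by $((1-\vt)\sigma,2|\delta|)$. By~\eqref{eq:ground},
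\[
\{\tau>T_0\}\subset\cA_{(1-\vt)\sigma}\bigl(2|\delta|+\eps^2t^2,[-T_0,T_0]\bigr)\;.
\]
In the units of Theorem~\ref{thm:strong}, this interval has length of order $N\sigma^{-1/(1+H)}\gg N(\log N)^{1/(2+2H)}$. That theorem therefore applies, with $N$ replaced by $(1-\vt)^{2/(1+H)}N$.

(b) Take $\rho^{2+2H}=A\sigma^2|\log\eps|$ with $A$ large. The hypothesis gives $\rho\to0$ and $(|\delta|+\eta)\sigma^{-2/(1+H)}=o(r_N^2)$. Let $\vt>0$. For $H\neq\frac12$, the lower bounds in Theorem~\ref{thm:strong} provide a shift $h$ such that, in the original units,
\[
\sigma\sup|h|\le C(\sigma^2\log N)^{1/(1+H)}\;,\qquad
\e^{-\|h\|^2/2}\,\fP\bigl(\cS_\sigma(V-\eta+\sigma h)\bigr)\ge\e^{-(c_H+\vt)v_N}
\]
for large $N$. For $H=\frac12$, the same holds with a constant $C$ in place of $c_H+\vt$. To see this, use the rescaled shift $w\chi(t/(N\sqrt w))$, with $w$ a large constant and $\chi\in\cD$ equal to $1$ on $[-1,1]$, and apply~\eqref{eq:prod}.

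Let $\widetilde\Omega_\rho$ be defined like $\Omega_\rho$, with the permitted oscillations halved. It is convex and symmetric. Since $\log N\le|\log\eps|$, we can choose $A$ such that $\sigma\sup|h|\le\theta\rho^2/8$ and such that $\widetilde\Omega_\rho$ and $\Omega'_\rho$ have probabilities at least $\frac12$. If $\xi+h$ belongs to $\cS_\sigma(V-\eta+\sigma h)\cap\widetilde\Omega_\rho$, then $\xi$ belongs to $\cA_\sigma(V-\eta)\cap\Omega_\rho$. Now use~\eqref{eq:sandwich}, the independence of $Z$ and $B$, and Theorem~\ref{thm:gauss}(ii) and~(iii). This yields
\[
\fP\{\tau>T_0\}\ge\tfrac14\,\e^{-\|h\|^2/2}\,\fP\bigl(\cS_\sigma(V-\eta+\sigma h)\bigr)\;,
\]
and the claim follows as $\vt\to0$.
\end{proof}

\begin{remark}
For $H=\frac12$, we recover the threshold $\eps^{3/4}$ of~\cite{BG,BN}. Theorem~\ref{thm:large} then shows that $-\log\fP\{\tau>T_0\}$ has exactly the order $\sigma^{4/3}/\eps$ for all $\eps^{3/4}\ll\sigma\ll|\log\eps|^{-3}$. For $H>\frac12$, we have $v_N\ll N/|\log\sigma|$ as soon as $N$ is at least a positive power of $1/\sigma$. Thus the Brownian strong-noise estimate fails for persistent noise even after the scaling exponents have been adjusted.
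\end{remark}

\end{document}
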